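\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}[cor]{Lemma}
\newtheorem{prop}[cor]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[cor]{Definition}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ls}{L^\sigma(\lie g)}
\newcommand{\boa}{\mathbf{a}}
\newcommand{\bor}{\mathbf{r}}
\newcommand{\bpi}{{\boldsymbol{\pi}}}

\begin{document}

\title[An elementary proof of the block decomposition]
{An elementary proof of the block decomposition for twisted loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
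Let $\sigma$ be a diagram automorphism of a simple complex Lie algebra $\lie g$.
A theorem of Senesi states that twisted spectral characters parametrize the blocks
of the category $\F^\sigma$ of finite--dimensional modules for the twisted loop
algebra $\Ls$. We derive this theorem from Lie's theorem and the highest weight
theory of semisimple Lie algebras, without Weyl modules or extension groups.
Neither the classification of the simple modules nor the untwisted theorem of Chari
and Moura is assumed; both come out of the argument.

\section*{Introduction}

This paper concerns the finite--dimensional modules for a twisted loop algebra
$\Ls$. Complete reducibility fails in their category $\F^\sigma$, and the first
thing to ask in its absence is how $\F^\sigma$ breaks into blocks. Let $P$ and $Q$
be the weight and root lattices of $\lie g$. For the untwisted loop algebra, Chari
and Moura \cite{CM} indexed the blocks by spectral characters, which are the
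finitely supported functions $\C^\times\to P/Q$. Senesi \cite[Theorem 2]{S} proved
that in the twisted case the blocks are indexed by classes of spectral characters
under an equivalence relation induced by $\sigma$. Our purpose is to give a short
proof of his theorem.

The proofs in \cite{CM} and \cite{S} depend on the structure theory of Weyl
modules, developed for $\Ls$ in \cite{CFS}, and so does Kodera's extension of
\cite{CM} to generalized current algebras \cite{Kod}. Neher and Savage \cite{NS}
recovered the theorem, in the much wider setting of equivariant map algebras, by
computing extensions between the simple modules of \cite{NSS} with the
Hochschild--Serre spectral sequence. Auger and Lau \cite{AL} treated twisted forms
by combining a computation of extensions with the PRV formula. One can also deduce
the twisted theorem from the untwisted one through the untwisting functors of
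Fourier, Khandai, Kus and Savage \cite{FKKS}. This last route is the closest to
ours, but it takes both \cite{NSS} and the untwisted theorem as input.

Our argument has three steps. First, a dimension count shows that every module
factors through a truncated current algebra $\lie s\otimes\C[u]/(u^N)$, where
$\lie s$ is a direct sum of copies of $\lie g$. This reduction is known
\cite[Propositions 2.2 and 2.4]{FKKS} and has its origin in \cite{CFS}. In
\cite{FKKS} it is deduced from the classification of the simple modules, whereas
here it is proved directly and yields the classification.

Second, the weights of an indecomposable module, taken with respect to a Cartan
subalgebra of the whole of $\lie s$, lie in one coset of the root lattice of
$\lie s$. This coset is the twisted spectral character. Sorting weights into cosets
is a familiar device in category $\mathcal O$. Applied to $\lie s$, it replaces all
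the results on vanishing of $\operatorname{Ext}^1$ in the earlier proofs.

Third, for a simple $\lie s$--module $V(\lambda)$, the space
$V(\lambda)\oplus(\lie s\otimes V(\lambda))$ carries an indecomposable module
structure, a variant of the construction in \cite[Proposition 3.4]{CM}. It remains
to see that repeated tensoring with $\lie s$ connects all dominant weights in a
coset. For a simple Lie algebra this is \cite[Proposition 1.2]{CM}, whose uniform
proof, due to Etingof, uses a theorem of Kostant on the symmetric algebra; see also
the appendices of \cite{CM} and \cite{NS}. We use instead the evident highest weight
vectors of weights $2\rho$ and $2\rho-\alpha$, $\alpha$ simple, in the exterior
algebra. These vectors are classical (see \cite{Kos,R}). We claim novelty only for
the proof assembled from these three steps, and for none of the results.

Section 1 contains the two lemmas about $\lie s$ that we need, and Section 2 the
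passage from $\Ls$ to truncated current algebras. In Section 3 we define the twisted
spectral characters, state the theorem, and prove it by way of two propositions. We
end by matching our labels with the Drinfeld polynomials used in \cite{S}.

\section{The truncated current algebras and the modules $V(\lambda)$}

\subsection{Preliminaries}
All Lie algebras are complex and all modules are finite--dimensional. A
\emph{constituent} of a module is a simple subquotient.

Let $\lie s=\lie n^-\oplus\lie h\oplus\lie n^+$ be a finite--dimensional semisimple
Lie algebra with a triangular decomposition. We write $P_{\lie s}$ for the weight
lattice, $P^+_{\lie s}$ for the set of dominant weights, $Q_{\lie s}$ for the root
lattice, and $2\rho$ for the sum of the positive roots. The following textbook facts
are the only representation theory used in the proof of the theorem.

\begin{enumerate}
\item[(A)] Every $\lie s$--module is completely reducible and is the direct sum of
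its weight spaces, with weights in $P_{\lie s}$. The simple modules are the pairwise
non--isomorphic highest weight modules $V(\lambda)$, $\lambda\in P^+_{\lie s}$. If a
non--zero vector of weight $\lambda$ is killed by $\lie n^+$, then $\lambda$ is
dominant and the vector generates a copy of $V(\lambda)$ \cite[\S\S6, 20, 21]{H}.
\item[(B)] If $\lie r$ is a solvable ideal of a finite--dimensional Lie algebra
$\lie a$, then $[\lie a,\lie r]$ annihilates every simple $\lie a$--module. This is
a form of Lie's theorem \cite[Ch.~I, \S5, no.~3, Theorem 1]{B}.
\end{enumerate}

\subsection{Tensor products with the adjoint representation}

\begin{lem}\label{chain}
Let $\approx$ be an equivalence relation on $P^+_{\lie s}$ such that
$\lambda\approx\mu$ whenever $V(\mu)$ is a constituent of
$\lie s\otimes V(\lambda)$. Then $\lambda\approx\mu$ whenever
$\lambda-\mu\in Q_{\lie s}$.
\end{lem}

\begin{proof}
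By induction on $k$, we have $\lambda\approx\nu$ for every constituent $V(\nu)$ of
$\lie s^{\otimes k}\otimes V(\lambda)$, and hence for every constituent of its
quotient $\bigwedge^k\lie s\otimes V(\lambda)$.

Let $\lie m$ be either $\lie n^+$ or the sum of all positive root spaces except that
of one simple root $\alpha$, and let $k=\dim\lie m$. A simple root is not a sum of
two positive roots, so $[\lie n^+,\lie m]\subseteq\lie m$. The elements of
$\lie n^+$ act on $\lie m$ nilpotently, hence with trace zero, and so they kill the
line $\bigwedge^k\lie m\subseteq\bigwedge^k\lie s$. This line has weight $2\rho$ in
the first case and $2\rho-\alpha$ in the second. Tensoring it with a highest weight
vector of $V(\lambda)$ and using (A), we see that $\lambda+2\rho$ and
$\lambda+2\rho-\alpha$ are dominant and that
\begin{equation}\label{steps}
\lambda\approx\lambda+2\rho,\qquad \lambda\approx\lambda+2\rho-\alpha
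\end{equation}
for all $\lambda\in P^+_{\lie s}$ and all simple roots $\alpha$.

If $\lambda-\mu\in Q_{\lie s}$, write $\lambda-\beta=\mu-\gamma$, where each of
$\beta$ and $\gamma$ is a sum of at most $n$ simple roots, repetitions allowed.
Applying \eqref{steps} $n$ times on each side gives
\[
\lambda\approx\lambda+2n\rho-\beta=\mu+2n\rho-\gamma\approx\mu. \qedhere
\]
\end{proof}

\subsection{The algebras $\lie s_N$}
For $N\ge1$ let $\lie s_N=\lie s\otimes\C[u]/(u^N)$. It contains
$\lie s=\lie s\otimes1$ as a subalgebra, and we regard $V(\lambda)$ as an
$\lie s_N$--module through the homomorphism $\lie s_N\to\lie s$ given by
$u\mapsto0$.

\begin{lem}\label{coset}\mbox{}
\begin{enumerate}
\item[(i)] Every simple $\lie s_N$--module is isomorphic to some $V(\lambda)$.
\item[(ii)] If $V(\lambda)$ and $V(\mu)$ are constituents of an indecomposable
$\lie s_N$--module $V$, then $\lambda-\mu\in Q_{\lie s}$.
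\end{enumerate}
\end{lem}

\begin{proof}
The kernel $\lie r$ of $\lie s_N\to\lie s$ is nilpotent, and
$[\lie s,\lie r]=\lie r$ because $[\lie s,\lie s]=\lie s$. So (i) follows from (B)
and (A).

For (ii), given a coset $c\in P_{\lie s}/Q_{\lie s}$, let $V[c]$ be the sum of the
$\lie h$--weight spaces of $V$ with weight in $c$. Then $V=\bigoplus_cV[c]$. Since
$\lie s_N$ is spanned by vectors whose weights are roots or zero, each $V[c]$ is an
$\lie s_N$--submodule. Hence $V=V[c]$ for a single $c$, and this coset contains
$\lambda$ and $\mu$.
\end{proof}

\section{The twisted algebras $\Ls$ and the modules $V(\lambda,\boa)$}

\subsection{The algebra $\Ls$}
Fix a finite--dimensional simple Lie algebra $\lie g$, and write $P$, $P^+$, $Q$ for
$P_{\lie g}$, $P^+_{\lie g}$, $Q_{\lie g}$. Let $\sigma$ be a diagram automorphism
of $\lie g$ of order $m$, where $m=1$ is allowed, and let $\zeta$ be a primitive
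$m$th root of unity. For $k\in\Z$ let $\lie g_k$ be the $\zeta^k$--eigenspace of
$\sigma$. The twisted loop algebra consists of the fixed points of
$x\otimes t^k\mapsto\zeta^k\sigma(x)\otimes t^k$ in
$L(\lie g)=\lie g\otimes\C[t,t^{-1}]$:
\[
\Ls=\bigoplus_{k\in\Z}\lie g_{-k}\otimes t^k.
\]
Let $\sigma$ act on $P$ by $\sigma\lambda=\lambda\circ\sigma^{-1}$, which preserves
$P^+$ and $Q$, and on $\C^\times$ by $\sigma a=\zeta^{-1}a$. Every orbit in
$\C^\times$ has exactly $m$ points. An element $x\in L(\lie g)$, viewed as a function
$\C^\times\to\lie g$, lies in $\Ls$ if and only if
\begin{equation}\label{equivariant}
x(\sigma a)=\sigma(x(a))\qquad\text{for all }a\in\C^\times.
\end{equation}

Set $A=\C[t^m,t^{-m}]$ and $F=\bigoplus_{k=0}^{m-1}\lie g_{-k}\otimes t^k$. The
bracket of $\Ls$ is $A$--bilinear. A basis of $F$ is an $A$--basis of $\Ls$, which
is therefore free of rank $\dim\lie g$. Since $\lie g=[\lie g,\lie g]$, we have
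$\lie g_{-n}=\sum_{k=0}^{m-1}[\lie g_{-k},\lie g_{k-n}]$ for every $n$; that is,
\begin{equation}\label{perfect}
\Ls=[F,\Ls].
\end{equation}

\subsection{The maps $\tau_{\boa,N}$}
Call $\boa=(a_1,\dots,a_\ell)\in(\C^\times)^\ell$, $\ell\ge1$, \emph{asymmetric} if
the $a_i^m$ are distinct, or equivalently if the $a_i$ lie in distinct
$\sigma$--orbits. Whenever such an $\boa$ is given we take
$\lie s=\lie g^{\oplus\ell}$, so that $P^+_{\lie s}=(P^+)^\ell$ and
$Q_{\lie s}=Q^\ell$. Taylor expansion defines a Lie algebra homomorphism
\[
\tau_{\boa,N}:\Ls\longrightarrow\lie s_N,\qquad
x\longmapsto\big(x(a_1+u),\dots,x(a_\ell+u)\big)\bmod u^N.
\]

\begin{lem}[cf.\ {\cite[Propositions 2.2 and 2.4]{FKKS}}]\label{taylor}\mbox{}
\begin{enumerate}
\item[(i)] For every asymmetric $\boa$ and every $N\ge 1$, the map $\tau_{\boa,N}$
is surjective.
\item[(ii)] Every $\Ls$--module $V$ is the pull--back of an $\lie s_N$--module
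along some $\tau_{\boa,N}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $p_{\boa,N}=\prod_{i}(t^m-a_i^m)^N\in A$. By \eqref{equivariant}, an element
$x\in\Ls$ has the same order of vanishing at all points of an orbit. So
$\tau_{\boa,N}(x)=0$ if and only if $x=p_{\boa,N}\,y$ for some $y\in L(\lie g)$, and
such a $y$ again satisfies \eqref{equivariant}. Thus
\[
\ker\tau_{\boa,N}=p_{\boa,N}\,\Ls.
\]
This ideal has codimension
$\dim(A/p_{\boa,N}A)\cdot\dim\lie g=\ell N\dim\lie g=\dim\lie s_N$, which proves
(i).

For (ii), let $\phi:\Ls\to\operatorname{End}(V)$ be the action. The linear map
\[
A\longrightarrow\operatorname{Hom}_\C(F,\operatorname{End}(V)),\qquad
f\longmapsto\big(x\mapsto\phi(fx)\big),
\]
goes from an infinite--dimensional space to a finite--dimensional one, so
$\phi(fF)=0$ for some $f\ne0$. By \eqref{perfect}, $\phi$ then vanishes on
$[fF,\Ls]=f\Ls$. Up to a unit of $A$, the element $f$ is a product of factors
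$t^m-c$ with $c\in\C^\times$, so it divides some $p_{\boa,N}$ in $A$. Hence $\phi$
vanishes on $\ker\tau_{\boa,N}$, and (ii) follows from (i).
\end{proof}

\subsection{The modules $V(\lambda,\boa)$}\label{moves}
For $\boa$ asymmetric and $\lambda=(\lambda_1,\dots,\lambda_\ell)\in(P^+)^\ell$, let
$V(\lambda,\boa)$ be the pull--back of the $\lie s$--module
$V(\lambda)=V(\lambda_1)\otimes\dots\otimes V(\lambda_\ell)$ along the evaluation
map $\tau_{\boa,1}$. It is also the pull--back of $V(\lambda)$ along any
$\tau_{\boa,N}$. Lemmas \ref{coset}(i) and \ref{taylor} give at once the known
description of the simple modules \cite{CFS,NSS}.

\begin{cor}\label{simples}
Up to isomorphism, the simple $\Ls$--modules are exactly the $V(\lambda,\boa)$. For
fixed $\boa$, we have $V(\lambda,\boa)\cong V(\mu,\boa)$ only if $\lambda=\mu$.
\end{cor}

The following \emph{moves} on the list of pairs $(\lambda_i,a_i)$ do not change the
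isomorphism class of $V(\lambda,\boa)$:
\begin{enumerate}
\item reordering the list;
\item appending a pair $(0,b)$, with $b$ outside the orbits of the $a_i$;
\item replacing a pair $(\lambda_i,a_i)$ by $(\sigma\lambda_i,\sigma a_i)$.
\end{enumerate}
For (3), use \eqref{equivariant} and note that the pull--back of
$V(\sigma\lambda_i)$ along $\sigma$ has highest weight $\lambda_i$. By means of
these moves, any two simple modules can be written with the same $\boa$.

\section{Block decomposition of the category $\F^\sigma$}

\subsection{Linkage and blocks}
Let $\F^\sigma$ be the category of finite--dimensional $\Ls$--modules. For full
subcategories $\M_j$ closed under isomorphism, we write
$\F^\sigma=\bigoplus_j\M_j$ if every module is a finite direct sum $\bigoplus_jV_j$
with $V_j\in\M_j$, and there are no non--zero homomorphisms between objects of
different $\M_j$. Each $\M_j$ is then closed under submodules and quotients, since a
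component in another $\M_k$ would give such a homomorphism.

\begin{defn}
Two indecomposable modules are \emph{linked} if they lie in the same summand of
every decomposition $\F^\sigma=\M_1\oplus\M_2$. This is an equivalence relation. A
\emph{block} is the full subcategory of direct sums of indecomposable modules from
one linkage class.
\end{defn}

Since the summands are closed under subquotients, an indecomposable module is linked
to each of its constituents.

\subsection{The blocks of the category $\F^\sigma$}
Let $\Xi$ be the additive group of finitely supported functions $\C^\times\to P/Q$.
We let $\sigma$ act on it by $\sigma\cdot\chi=\sigma\circ\chi\circ\sigma^{-1}$, and
put $\Sigma\chi=\sum_{\epsilon=0}^{m-1}\sigma^\epsilon\cdot\chi$.

\begin{defn}[{\cite[\S3.3]{S}}]\label{twistedchar}
Write $\chi_1\sim_\sigma\chi_2$ if $\Sigma\chi_1=\Sigma\chi_2$, and let
$\overline\chi$ be the class of $\chi$. The elements of
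$\Xi^\sigma=\Xi/\!\sim_\sigma$ are the \emph{twisted spectral characters}.
\end{defn}

For $\boa$ asymmetric and $\lambda\in(P^+)^\ell$, let $\chi_{\lambda,\boa}\in\Xi$
take the value $\lambda_i+Q$ at $a_i$ and vanish elsewhere.

\begin{lem}\label{labels}\mbox{}
\begin{enumerate}
\item[(i)] $\chi_{\lambda,\boa}\sim_\sigma\chi_{\mu,\boa}$ if and only if
$\lambda-\mu\in Q^\ell$.
\item[(ii)] Every element of $\Xi^\sigma$ has the form
$\overline{\chi_{\lambda,\boa}}$.
\item[(iii)] The class $\overline{\chi_{\lambda,\boa}}$ depends only on the
isomorphism class of $V(\lambda,\boa)$.
\end{enumerate}
\end{lem}

\begin{proof}
The $m\ell$ points $\sigma^\epsilon a_i$ are distinct. So
$\Sigma\chi_{\lambda,\boa}$ is the unique $\sigma$--invariant element of $\Xi$ that
takes the value $\lambda_i+Q$ at each $a_i$ and vanishes off the orbits of the
$a_i$. This gives (i). Given $\chi\in\Xi$, choose an asymmetric $\boa$ whose orbits
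cover the support of $\Sigma\chi$, and choose a dominant weight $\lambda_i$ in each
coset $(\Sigma\chi)(a_i)$. Then $\Sigma\chi=\Sigma\chi_{\lambda,\boa}$, which gives
(ii). Finally, the moves of Section \ref{moves} do not change
$\Sigma\chi_{\lambda,\boa}$. So in (iii) we need only compare modules written with
the same $\boa$, and Corollary \ref{simples} applies.
\end{proof}

\begin{defn}\label{haschar}
An $\Ls$--module has \emph{twisted spectral character} $\overline\chi$ if
$\overline{\chi_{\lambda,\boa}}=\overline\chi$ for each of its constituents
$V(\lambda,\boa)$. These modules form the full subcategory
$\F^\sigma_{\overline\chi}$.
\end{defn}

We can now state Senesi's theorem. The case $m=1$ is \cite[Theorem 1]{CM}.

\begin{thm}[{\cite[Theorem 2]{S}}]\label{main}
We have
\[
\F^\sigma=\bigoplus_{\overline\chi\in\Xi^\sigma}\F^\sigma_{\overline\chi},
\]
and $\overline\chi\mapsto\F^\sigma_{\overline\chi}$ is a bijection from $\Xi^\sigma$
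onto the set of blocks of $\F^\sigma$.
\end{thm}

As in \cite{CM} and \cite{S}, we divide the theorem into two propositions.

\begin{prop}\label{firstprop}
Simple modules with the same twisted spectral character are linked.
\end{prop}

\begin{prop}\label{secondprop}
Each indecomposable module belongs to some $\F^\sigma_{\overline\chi}$.
\end{prop}

\begin{proof}[Deduction of Theorem \ref{main}]
Modules with different twisted spectral characters have no common constituent, so
there is no non--zero homomorphism between them. With Proposition \ref{secondprop}
this gives the direct sum decomposition. In particular, indecomposable modules with
different characters are not linked. Two indecomposable modules with the same
character are linked to their constituents, and so to each other by Proposition
\ref{firstprop}. Finally, each $\F^\sigma_{\overline\chi}$ contains a simple module,
by Lemma \ref{labels}(ii).
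\end{proof}

\subsection{Proof of Proposition \ref{firstprop}}
Write the two modules as $V(\lambda,\boa)$ and $V(\mu,\boa)$ with the same $\boa$.
By Lemma \ref{labels}(i), $\lambda-\mu\in Q_{\lie s}$. For
$\nu,\nu'\in P^+_{\lie s}$, put $\nu\approx\nu'$ if $V(\nu,\boa)$ and $V(\nu',\boa)$
are linked. It suffices to check the hypothesis of Lemma \ref{chain}.

Given $\nu\in P^+_{\lie s}$, let $\lie s_2=\lie s\oplus\lie su$ act on
$E=V(\nu)\oplus(\lie s\otimes V(\nu))$ by
\[
(x+yu).(v,w)=(x.v,\ x.w+y\otimes v),\qquad x,y\in\lie s.
\]
This is an action, because the product of any two operators from $\lie su$ is zero
and $x.(y\otimes v)-y\otimes x.v=[x,y]\otimes v$. The subspace
$E'=\lie s\otimes V(\nu)$ is a submodule killed by $\lie su$, and
$E/E'\cong V(\nu)$ is simple. A submodule $U$ not contained in $E'$ therefore
projects onto $V(\nu)$, so it contains $(\lie su).U=E'$ and equals $E$. Thus all
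proper submodules lie in $E'$, and $E$ is indecomposable.

Since $\tau_{\boa,2}$ is surjective, the pull--back of $E$ to $\Ls$ is
indecomposable too, and so its constituents are linked to each other. They are
$V(\nu,\boa)$ and the $V(\nu',\boa)$ for which $V(\nu')$ is a constituent of
$\lie s\otimes V(\nu)$. Hence $\nu\approx\nu'$ for all such $\nu'$, as required.
\qed

\subsection{Proof of Proposition \ref{secondprop}}
By Lemma \ref{taylor}(ii), an indecomposable $\Ls$--module is the pull--back along
some $\tau_{\boa,N}$ of an $\lie s_N$--module, which is necessarily indecomposable.
By Lemma \ref{coset}, its constituents are modules $V(\lambda,\boa)$ with all the
$\lambda$ in one coset of $Q_{\lie s}=Q^\ell$. By Lemma \ref{labels}(i), they have
the same twisted spectral character. \qed

\subsection{Comparison with Drinfeld polynomials}
The proof of Theorem \ref{main} is complete. Since \cite{S} labels simple modules by
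tuples of polynomials, we check that the relation $\sim_\sigma$ and the categories
$\F^\sigma_{\overline\chi}$ defined there are the ones defined above.

The monoid $\mathcal P$ of Drinfeld polynomials is the free commutative monoid on
the elements $\bpi_{\omega_i,a}$, where $\omega_i$ is a fundamental weight and
$a\in\C^\times$. We identify it with the additive monoid of finitely supported
functions $\bpi:\C^\times\to P^+$, on which $\sigma$ and $\Sigma$ act by the same
formulas as on $\Xi$. The spectral character $\chi_\bpi$ is the reduction of $\bpi$
modulo $Q$. The folding map $\bor:\mathcal P\to\mathcal P^\sigma$ of
\cite[\S2.4]{S} sends free generators to free generators, and identifies two of them
exactly when they lie in one $\sigma$--orbit.\footnote{In \cite[(3.1)]{S} the action
on $\C^\times$ is written $a\mapsto\zeta a$. This agrees with ours when $m=2$. When
$m=3$, it is $a\mapsto\zeta^{-1}a$ that matches the definitions of $\Ls$ and $\bor$
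given there.} Therefore $\bor(\bpi_1)=\bor(\bpi_2)$ if and only if
$\Sigma\bpi_1=\Sigma\bpi_2$.

In \cite{S}, the relation $\chi_1\sim_\sigma\chi_2$ is first defined by requiring
that $\chi_j=\chi_{\bpi_j}$ for some $\bpi_1,\bpi_2$ with
$\bor(\bpi_1)=\bor(\bpi_2)$. By the last paragraph this implies
$\Sigma\chi_1=\Sigma\chi_2$. Conversely, suppose that $\Sigma(\chi_1-\chi_2)=0$.
Modulo the subgroup $(\sigma-1)\Xi$, which $\Sigma$ kills, any function can be moved
onto a set of orbit representatives, and $\Sigma$ is injective on the functions
supported there. So $\chi_1-\chi_2=\sigma\cdot\psi-\psi$ for some $\psi\in\Xi$. Lift
$\psi$ and $\chi_2-\psi$ to elements $\bpi'$ and $\bpi''$ of $\mathcal P$. Then
$\bpi_1=\sigma\cdot\bpi'+\bpi''$ and $\bpi_2=\bpi'+\bpi''$ have spectral characters
$\chi_1$ and $\chi_2$ and the same image under $\bor$. Thus the relation of \cite{S}
is that of Definition \ref{twistedchar}.

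Finally, let $\bpi=\prod_i\bpi_{\lambda_i,a_i}$ with $\boa$ asymmetric. In the
labeling of \cite{CFS}, recalled in \cite[\S2.5]{S}, the simple module
$V(\bor(\bpi))$ is the restriction to $\Ls$ of the tensor product of the evaluation
modules $V(\lambda_i)$ at the points $a_i$. This is our $V(\lambda,\boa)$. The
character assigned to it in \cite{S} is
$\overline{\chi_\bpi}=\overline{\chi_{\lambda,\boa}}$, in agreement with Definition
\ref{haschar}.

\begin{thebibliography}{FKKS}

\bibitem[AL]{AL} J. Auger and M. Lau, \emph{Extensions of modules for twisted
current algebras}, arXiv:1704.03984.

\bibitem[B]{B} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3},
Springer, 1989.

\bibitem[CFS]{CFS} V. Chari, G. Fourier and P. Senesi, \emph{Weyl modules for the
twisted loop algebras}, J. Algebra \textbf{319} (2008), 5016--5038.

\bibitem[CM]{CM} V. Chari and A. Moura, \emph{Spectral characters of
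finite--dimensional representations of affine algebras}, J. Algebra \textbf{279}
(2004), 820--839. Numbering as in arXiv:math/0312199.

\bibitem[FKKS]{FKKS} G. Fourier, T. Khandai, D. Kus and A. Savage, \emph{Local Weyl
modules for equivariant map algebras with free abelian group actions}, J. Algebra
\textbf{350} (2012), 386--404. Numbering as in arXiv:1103.5766.

\bibitem[H]{H} J. E. Humphreys, \emph{Introduction to Lie algebras and
representation theory}, Springer, 1972.

\bibitem[Kod]{Kod} R. Kodera, \emph{Extensions between finite--dimensional simple
modules over a generalized current Lie algebra}, Transform. Groups \textbf{15}
(2010), 371--388.

\bibitem[Kos]{Kos} B. Kostant, \emph{Eigenvalues of a Laplacian and commutative Lie
subalgebras}, Topology \textbf{3} (1965), suppl.~2, 147--159.

\bibitem[NS]{NS} E. Neher and A. Savage, \emph{Extensions and block decompositions
for finite--dimensional representations of equivariant map algebras}, Transform.
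Groups \textbf{20} (2015), 183--228.

\bibitem[NSS]{NSS} E. Neher, A. Savage and P. Senesi, \emph{Irreducible
finite--dimensional representations of equivariant map algebras}, Trans. Amer. Math.
Soc. \textbf{364} (2012), 2619--2646.

\bibitem[R]{R} M. Reeder, \emph{Exterior powers of the adjoint representation},
Canad. J. Math. \textbf{49} (1997), 133--159.

\bibitem[S]{S} P. Senesi, \emph{The block decomposition of finite--dimensional
representations of twisted loop algebras}, Pacific J. Math. \textbf{244} (2010),
335--357. Numbering as in arXiv:0807.4116.

\end{thebibliography}

\end{document}
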